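\documentclass[journal,letterpaper,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Xv}{{\bf X}}
\newcommand{\Yv}{{\bf Y}}
\newcommand{\Uv}{{\bf U}}
\newcommand{\av}{{\bf a}}
\newcommand{\bv}{{\bf b}}
\newcommand{\xv}{{\bf x}}
\newcommand{\yv}{{\bf y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\E}{\mathsf{E}}

\begin{document}
\title{Zero-Error Recovery of Two Binary Vectors\\ from Their Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study pairs of binary codes whose codewords can always be recovered from their real sum, that is, zero-error codes for the binary adder channel. We apply the multiple access converse to dependent senders and choose the dependence adversarially. This leads to an isoperimetric problem: how concentrated can the distances between two large subsets of the hypercube be? We determine the exact exponent for this problem. As a consequence, every zero-error code pair has sum rate below $1.4602$. When one rate tends to one, we show that the other is at most $0.4025$, which improves the bound $0.4228$. We also determine, up to a logarithmic term, the deterministic communication complexity of approximating the Hamming distance. The exact zero-error capacity remains open.
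\end{abstract}

\section{Introduction}
Consider two senders who pick vectors $\av$ and $\bv$ from binary codebooks $\Ac$ and $\Bc$ of length $n$, and a receiver who observes the real sum $\av+\bv$. The goal is to make the rates $R_1$ and $R_2$ of the codebooks as large as possible while the receiver never errs. The problem goes back to Lindstr\"om \cite{Lin69}. It is the basic example of zero-error multiple access communication, and it also arises in extremal set theory \cite{OS16} and in algorithms for subset sum \cite{AKKN15}.

Lindstr\"om showed that the largest sum rate lies between $\frac12\log_2 6\approx1.292$ and $3/2$. The latter value is the sum capacity under vanishing average error. A long series of constructions has raised the lower bound to about $1.318$; see \cite{MO05,BNOWW,Yu26a}.

For decades, the upper bound was improved only for $R_1$ close to one. Van Tilborg \cite{vT78} limited the number of codeword pairs at each Hamming distance. Urbanke and Li \cite{UL98} combined his bound with an isoperimetric inequality and obtained $R_2\le0.4922$ as $R_1\to1$. Ordentlich and Shayevitz \cite{OS16} reached $0.4798$ by a shattering argument, and Austrin, Kaski, Koivisto, and Nederlof \cite{AKKN18} reached $0.4228$ by reverse hypercontractivity. The first bound below $3/2$ for all rate pairs is the recent bound $1.4884$ of Zhang \cite{Zhang26}, which Yu \cite{Yu26a} has since lowered by a projection argument.\footnote{We know \cite{Yu26a} only from an excerpt that omits its new constants. Our numerical comparison for the sum rate is therefore with \cite{Zhang26}, and we have not verified the comparison with \cite{Yu26a}. No proof below depends on either paper.}

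In this paper, we solve a two-sided form of the isoperimetric problem that underlies the approach of \cite{UL98,AKKN18}. Given only $|\Ac||\Bc|$, we find the smallest possible exponent of the product of the moment generating functions of $\ip{\av}{\bv}$ at $\lambda$ and $-\lambda$. It follows that $R_1+R_2<1.4602$ at every block length. The distance of this bound from $3/2$ is more than three times that of \cite{Zhang26}. We also show that $R_2\le0.4025$ as $R_1\to1$. Our argument has a parallel in the work of Jin, Kim, and Rao \cite{JKR10}, who regard the nonzero entries of a sparse signal as senders on a multiple access channel and adapt the converse to senders that are not independent. In their problem the dependence is a vanishing nuisance. Here we create it on purpose.

Several ingredients come from other work. The coupling that reveals one vector forward and the other backward is due to Yu \cite{Yu26b}, who used it to study exact common information. Using both signs of the correlation together is an idea that appears in Chakrabarti and Regev \cite{CR12}. Their results, and those of Rao and Yehudayoff \cite{RY22}, concern fluctuations of the inner product on the scale $\sqrt n$, whereas we need the exact exponent on the scale $n$. The auxiliary vector in our unbalanced bound is generated in the manner of posterior matching \cite{SF11}.

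Section \ref{sec:form} states the problem, and Section \ref{sec:view} relates it to the converse in \cite{JKR10}. The main results appear in Section \ref{sec:main} and are proved in Appendices \ref{app:1}--\ref{app:4}. Section \ref{sec:ext} gives further consequences.

Entropies and mutual informations are in nats, and rates are in bits. We write $h(q)=-q\ln q-(1-q)\ln(1-q)$ and $h_2(q)=h(q)/\ln2$. For a vector $\xv$, let $\xv_{<i}=(x_1,\dots,x_{i-1})$, and define $\xv_{\le i}$, $\xv_{>i}$, and $\xv_{\ge i}$ likewise. The Hamming distance is $d_H$, so that $\ip{\xv}{\yv}=n-2d_H(\xv,\yv)$ on $\{-1,1\}^n$.

\section{Problem Formulation}
\label{sec:form}
An affine change of the alphabet does not affect the problem, so we take nonempty codebooks $\Ac,\Bc\subseteq\{-1,1\}^n$. Their rates are
\[
R_1=\frac1n\log_2|\Ac|,\qquad R_2=\frac1n\log_2|\Bc|.
\]
The pair $(\Ac,\Bc)$ is \emph{uniquely decodable} if $(\av,\bv)\mapsto\av+\bv$ is injective on $\Ac\times\Bc$. In that case $(\av,\bv)\mapsto\av-\bv$ is injective too, because $\av-\bv=\av'-\bv'$ implies $\av+\bv'=\av'+\bv$. The zero-error sum capacity $C_0$ is the supremum of $R_1+R_2$ over all uniquely decodable pairs of all lengths.

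For an arbitrary pair of codebooks, we describe the distances between them by
\begin{equation}
M(\lambda)\triangleq\frac1{|\Ac||\Bc|}\sum_{\av\in\Ac}\sum_{\bv\in\Bc}e^{\lambda\ip{\av}{\bv}},\qquad\lambda\in\mathbb R.
\end{equation}
A \emph{coupling of the codebooks} is a pair $(\Xv,\Yv)$ in which $\Xv$ is uniform on $\Ac$ and $\Yv$ is uniform on $\Bc$.

\section{A Support Recovery Perspective on Unique Decodability}
\label{sec:view}

\subsection{Brief Review of the Converse for Support Recovery}
In \cite{JKR10}, the columns of a measurement matrix form a codebook, and each nonzero entry of the signal acts as a sender that selects a column. The converse reveals some of the selected indices to the receiver. It then bounds the entropy of the other indices by a sum of conditional entropies of single measurements. Since the indices are drawn without replacement, they are dependent. This has two effects: the entropy of the indices is reduced, and a cross-correlation term enters the variance of each measurement. Both effects are shown there to be asymptotically negligible.

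\subsection{Connecting the Two Problems}
Let the words of $\Ac$ and $\Bc$ be the columns of a matrix with two blocks. Unique decodability is then exact support recovery for all signals with one unit entry in each block. Both steps above have counterparts.

\begin{enumerate}
\item {\bf Side information}: Let $(\Xv,\Yv,W)$ have any joint distribution with $(\Xv,\Yv)\in\Ac\times\Bc$. For a uniquely decodable pair,
\begin{equation}
H(\Xv,\Yv|W)=H(\Xv+\Yv|W)\le\sum_{i=1}^nH(X_i+Y_i|W).
\label{eq:genie}
\end{equation}

\item {\bf Entropy against correlation}: For every coupling of the codebooks and every real $\lambda$,
\begin{equation}
\ln M(\lambda)\ge\lambda\E\ip{\Xv}{\Yv}-I(\Xv;\Yv).
\label{eq:var}
\end{equation}
Indeed, if $\Pi$ is the joint law, then $M(\lambda)\ge\E\big[e^{\lambda\ip{\Xv}{\Yv}}/(|\Ac||\Bc|\,\Pi(\Xv,\Yv))\big]$, and Jensen's inequality applies.
\end{enumerate}

Unique decodability limits the left side of (\ref{eq:var}). Put $w(0)=e^\lambda$ and $w(\pm2)=e^{-\lambda}$. Then $e^{\lambda\ip{\av}{\bv}}=\prod_iw(a_i-b_i)$ and $e^{-\lambda\ip{\av}{\bv}}=\prod_iw(a_i+b_i)$. The differences are distinct elements of $\{0,\pm2\}^n$, and so are the sums. Hence
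\begin{equation}
(R_1+R_2)\ln2+\frac1n\ln M(\pm\lambda)\le K(\lambda)\triangleq\ln\big(e^\lambda+2e^{-\lambda}\big).
\label{eq:kraft}
\end{equation}
This is a generating function form of van Tilborg's bound \cite{vT78}.

\subsection{Key Differences}
\begin{enumerate}
\item {\bf The dependence can be chosen}: An average error criterion fixes the law of the messages. A zero-error code must work under every law. We look for a coupling in which a small loss of entropy buys a larger change in correlation.

\item {\bf One sign is not enough}: A lower bound on $M(\lambda)$ alone must allow for two Hamming balls with opposite centers, an obstacle pointed out in \cite{AKKN18}. Such a pair has large $M(-\lambda)$, so we bound the product $M(\lambda)M(-\lambda)$.

\item {\bf Coordinates interact}: Correlating the first coordinates of two codewords may create the opposite correlation in later coordinates. The coupling of \cite{Yu26b} avoids this. It reads the codewords in opposite directions, and the two histories that meet at any coordinate are independent.
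\end{enumerate}

\section{Main Results and Their Implications}
\label{sec:main}

\subsection{Arbitrary Pairs of Codebooks}
For $\lambda\ge0$ and $v\in[0,1]$, let
\begin{equation}
g_\lambda(v)\triangleq\int_0^\lambda\frac{1-\sqrt{1-v\tanh^2 2s}}{\tanh2s}\,ds.
\label{eq:g}
\end{equation}
For example, $g_\lambda(0)=0$ and $g_\lambda(1)=\ln\cosh\lambda$. The integrand is a power series in $v$ with nonnegative coefficients, so $g_\lambda$ is nondecreasing and convex. The next two theorems do not assume unique decodability. They are proved in Appendices \ref{app:1} and \ref{app:2}.

\begin{theorem}
\label{th:iso}
Let $q\in[0,1/2]$. If $\Ac,\Bc\subseteq\{-1,1\}^n$ satisfy $R_1+R_2\ge1+h_2(q)$, then for all $\lambda\ge0$,
\begin{equation}
\frac1{2n}\ln\big[M(\lambda)M(-\lambda)\big]\ge g_\lambda\big(4q(1-q)\big).
\end{equation}
\end{theorem}

\begin{theorem}
\label{th:tight}
Let $q\in[0,1/2]$. Let $\Ac$ and $\Bc$ consist of the vectors with exactly $\lfloor n/2\rfloor$ and $\lfloor qn\rfloor$ negative entries, respectively. As $n\to\infty$, we have $R_1+R_2\to1+h_2(q)$ and, for all $\lambda\ge0$,
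\begin{equation}
\frac1n\ln M(\pm\lambda)\to g_\lambda\big(4q(1-q)\big).
\end{equation}
\end{theorem}
\medskip

Thus $g_\lambda$ is the exact exponent at every sum rate between one and two, and it is attained by two concentric Hamming spheres.

\subsection{Uniquely Decodable Pairs}
Combining Theorem \ref{th:iso} with (\ref{eq:kraft}) gives our bound on the sum rate. The calculation is in Appendix \ref{app:3}.

\begin{theorem}
\label{th:sum}
Every uniquely decodable pair, of any length, satisfies
\begin{equation}
R_1+R_2<1.4602.
\end{equation}
In particular, $C_0\le1.4602$.
\end{theorem}
\medskip

When one codebook has rate close to one, the side information in (\ref{eq:genie}) gives a further gain. The following result is proved in Appendix \ref{app:4}.

\begin{theorem}
\label{th:corner}
Every uniquely decodable pair with $R_1=1-\epsilon$ satisfies
\begin{equation}
R_2\le0.4025+\sqrt\epsilon.
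\end{equation}
\end{theorem}
\medskip

The main theorem of \cite{AKKN18} is the same statement with $0.4228$ in place of $0.4025$. The table below collects the upper bounds. For comparison, the constructions reach a sum rate of about $1.318$, and $R_2=0.2563$ as $R_1\to1$ \cite{Wiman}.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
\hline
 & Bound on $R_1+R_2$ & Bound on $R_2$ as $R_1\to1$\\
\hline\hline
Lindstr\"om \cite{Lin69} & $1.5$ & $0.5$\\
Urbanke and Li \cite{UL98} & $1.5$ & $0.4922$\\
Ordentlich and Shayevitz \cite{OS16} & $1.5$ & $0.4798$\\
Austrin et al. \cite{AKKN18} & $1.5$ & $0.4228$\\
Zhang \cite{Zhang26} & $1.4884$ & \\
Yu \cite{Yu26a} & below $1.4884$ (see footnote 1) & \\
\hline
Theorems \ref{th:sum} and \ref{th:corner} & $1.4602$ & $0.4025$\\
\hline
\end{tabular}
\end{center}

\subsection{Further Observations}
By Theorem \ref{th:tight}, no better exponent for $M(\lambda)M(-\lambda)$ can be inserted into (\ref{eq:kraft}) if only $|\Ac||\Bc|$ is known. The extremal pair has $R_1\to1$, and yet Theorem \ref{th:corner} is much stronger than Theorem \ref{th:sum} in that regime. The reason is that the coordinates of a small sphere are biased. The conditional entropies in (\ref{eq:genie}) detect such a bias, while the distance distribution does not.

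\section{Extensions}
\label{sec:ext}

\subsection{Approximating the Hamming Distance}
Ahlswede, El Gamal, and Pang \cite{AEP84} proved that $|\Ac||\Bc|\le2^n$ when $d_H(\av,\bv)$ is constant on $\Ac\times\Bc$. Sgall \cite{Sgall} studied related problems in which several values are allowed. Theorem \ref{th:iso} gives the exact exponent when the distances lie in an interval of linear length. We are not aware of an earlier statement of the following result.

\begin{theorem}
Fix $q\in[0,1/2]$.
\begin{enumerate}
\item If all distances $d_H(\av,\bv)$, $\av\in\Ac$, $\bv\in\Bc$, lie in an interval of length $2qn$, then $R_1+R_2\le1+h_2(q)$. This is asymptotically tight.
\item Suppose two parties hold $\xv,\yv\in\{-1,1\}^n$ and run a deterministic interactive protocol whose transcript determines $d_H(\xv,\yv)$ to within $\pm qn$. The least possible worst-case number of bits is $n(1-h_2(q))+O(\log n)$.
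\end{enumerate}
\end{theorem}

\begin{IEEEproof}
For the first part, we may assume that $R_1+R_2=1+h_2(q')$ with $q'\in[0,1/2]$. The inner products lie in an interval of length $4qn$, so $M(\lambda)M(-\lambda)\le e^{4qn\lambda}$. Theorem \ref{th:iso} gives $g_\lambda(4q'(1-q'))\le2q\lambda$. The corresponding integrand in (\ref{eq:g}) tends to $2q'$ as $s\to\infty$. Letting $\lambda\to\infty$ yields $q'\le q$. The pair in Theorem \ref{th:tight} has all its distances within $qn$ of $\lfloor n/2\rfloor$, which proves tightness.

For the second part, the inputs that produce a given transcript form a product set to which the first part applies. There are therefore at least $4^n/2^{n(1+h_2(q))}$ transcripts. Conversely, let $N$ be the size of a Hamming ball of radius $\lfloor qn\rfloor$. A collection of $\lceil n2^n/N\rceil$ random balls misses a given point with probability at most $e^{-n}$, so some such collection covers the cube. The first party names a ball that contains $\xv$, using $n(1-h_2(q))+O(\log n)$ bits. The second party announces the distance from its center to $\yv$.
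\end{IEEEproof}

\subsection{Subset Sums}
Given $n$ integers, let $\Ac$ contain one subset for each value of the subset sum, and let $\Bc$ contain all subsets that attain the most frequent value. This pair is uniquely decodable \cite{AKKN15}. By Theorem \ref{th:sum}, the number of distinct subset sums times the largest multiplicity is less than $2^{1.4602n}$.

\subsection{Noisy Measurements}
Suppose that the receiver sees $\av+\bv$ through an arbitrary noisy channel. Two pairs with the same sum produce the same output distribution, so one of them is decoded wrongly with probability at least $1/2$. Theorems \ref{th:sum} and \ref{th:corner} thus hold for all deterministic binary codes with maximal error probability below $1/2$.

\section{Concluding Remarks}
We applied the multiple access converse to deliberately correlated senders, and solved the resulting isoperimetric problem at the exponential scale. This does not determine $C_0$. Two questions arise from the proofs.
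\begin{enumerate}
\item Our use of side information relies on one codebook being nearly uniform. Can it be combined with the opposite-order coupling when the two rates are comparable?
\item Theorem \ref{th:iso} is exact as a function of $R_1+R_2$. What is the exponent when $R_1$ and $R_2$ are prescribed separately?
\end{enumerate}

\appendices
\section{Proof of Theorem \ref{th:iso}}
\label{app:1}
We construct one coupling of the codebooks for $\lambda$ and another for $-\lambda$, and apply (\ref{eq:var}) to both. Three lemmas are needed. Their proofs are given at the end of this appendix.

The first lemma concerns a single coordinate. Every law on $\{-1,1\}^2$ with means $m$ and $m'$ has the form
\begin{equation}
\pi_c(x,y)=\tfrac14\big[(1+mx)(1+m'y)+cxy\big],
\label{eq:pic}
\end{equation}
where $c$ is the covariance. Let $I(\pi_c)$ be its mutual information, and define
\[
\gamma(m,m',\lambda)\triangleq\max_{c:\ \pi_c\ge0}\big[\lambda c-I(\pi_c)\big].
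\]

\begin{lemma}
\label{lem:one}
Let $V=(1-m^2)(1-m'^2)$ and $\lambda\ge0$. Then
\[
\gamma(m,m',\lambda)+\gamma(m,m',-\lambda)\ge2g_\lambda(V).
\]
If $m=0$, then $\gamma(0,m',\pm\lambda)=g_\lambda(V)$.
\end{lemma}
\medskip

The second lemma relates entropy to variance. A $\{-1,1\}$-valued random variable with variance $v$ has entropy
\[
\phi(v)\triangleq h\Big(\frac{1-\sqrt{1-v}}2\Big).
\]

\begin{lemma}
\label{lem:phi}
The function $\phi$ is strictly increasing and concave on $[0,1]$, and
\[
\phi(v)+\phi(v')\le\ln2+\phi(vv')\qquad\text{for all }v,v'\in[0,1].
\]
\end{lemma}
\medskip

The third lemma is the opposite-order coupling of \cite[Lemma 1 and Remark 2]{Yu26b}. Factor two laws on $\{-1,1\}^n$ as
\[
P(\xv)=\prod_ip_i(x_i|\xv_{<i}),\qquad Q(\yv)=\prod_iq_i(y_i|\yv_{>i}),
\]
with the factors chosen arbitrarily on histories of probability zero.

\begin{lemma}
\label{lem:couple}
For each $i$, $\xv_{<i}$, and $\yv_{>i}$, let $\pi_i(\cdot,\cdot|\xv_{<i},\yv_{>i})$ be a law with marginals $p_i(\cdot|\xv_{<i})$ and $q_i(\cdot|\yv_{>i})$. Then
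\[
\Pi(\xv,\yv)\triangleq\prod_{i=1}^n\pi_i(x_i,y_i|\xv_{<i},\yv_{>i})
\]
is a law with marginals $P$ and $Q$. Under $\Pi$, the pair $(\Xv_{\le i},\Yv_{\ge i})$ has the law
\begin{equation}
P(\xv_{<i})\,Q(\yv_{>i})\,\pi_i(x_i,y_i|\xv_{<i},\yv_{>i}).
\label{eq:local}
\end{equation}
\end{lemma}
\medskip

We now prove the theorem. Let $P$ and $Q$ be uniform on $\Ac$ and $\Bc$. Let $m_i$ and $m_i'$ be the means of $p_i(\cdot|\Xv_{<i})$ and $q_i(\cdot|\Yv_{>i})$, and put
\[
V_i=(1-m_i^2)(1-m_i'^2).
\]
We write $\E_0$ for expectation under $P\times Q$.

Fix $t\in\{\lambda,-\lambda\}$. In Lemma \ref{lem:couple}, let $\pi_i$ attain $\gamma(m_i,m_i',t)$, and denote its covariance by $c_i$. By (\ref{eq:local}), the histories $\Xv_{<i}$ and $\Yv_{>i}$ are independent under $\Pi$. Therefore
\[
\E_\Pi[X_iY_i]=\E_0[m_im_i'+c_i]=\E_0[X_i]\,\E_0[Y_i]+\E_0[c_i].
\]
The $i$th factor of $\Pi/(PQ)$ depends only on $(\xv_{\le i},\yv_{\ge i})$. Using (\ref{eq:local}) again,
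\[
I(\Xv;\Yv)=\sum_{i=1}^n\E_\Pi\ln\frac{\pi_i(X_i,Y_i|\Xv_{<i},\Yv_{>i})}{p_i(X_i|\Xv_{<i})\,q_i(Y_i|\Yv_{>i})}=\sum_{i=1}^n\E_0I(\pi_i).
\]
Substituting both identities into (\ref{eq:var}) gives
\[
\ln M(t)\ge t\,\ip{\E_0\Xv}{\E_0\Yv}+\sum_{i=1}^n\E_0\gamma(m_i,m_i',t).
\]
Add the inequalities for $t=\lambda$ and $t=-\lambda$. The first terms cancel, and the law under $\E_0$ does not depend on $t$. By Lemma \ref{lem:one} and the convexity of $g_\lambda$,
\begin{equation}
\frac1{2n}\ln\big[M(\lambda)M(-\lambda)\big]\ge\frac1n\sum_{i=1}^n\E_0g_\lambda(V_i)\ge g_\lambda(\bar V),\qquad\bar V\triangleq\frac1n\sum_{i=1}^n\E_0V_i.
\label{eq:Vbar}
\end{equation}

To bound $\bar V$, expand $H(\Xv)$ forward and $H(\Yv)$ backward by the chain rule. Lemma \ref{lem:phi} gives
\[
\ln2+h(q)\le\frac{H(\Xv)+H(\Yv)}n=\frac1n\sum_{i=1}^n\E_0\big[\phi(1-m_i^2)+\phi(1-m_i'^2)\big]\le\ln2+\phi(\bar V).
\]
Since $h(q)=\phi(4q(1-q))$, we obtain $\bar V\ge4q(1-q)$. The theorem follows from (\ref{eq:Vbar}), because $g_\lambda$ is nondecreasing.

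\begin{IEEEproof}[Proof of Lemma \ref{lem:one}]
If $V=0$, then only $c=0$ is feasible and all the quantities vanish. Let $V>0$ and $\mu=mm'$. The feasible values of $c$ form an interval with $0$ in its interior. Differentiating and using (\ref{eq:pic}),
\begin{equation}
\frac{d}{dc}I(\pi_c)=\frac14\ln\frac{\pi_c(1,1)\,\pi_c(-1,-1)}{\pi_c(1,-1)\,\pi_c(-1,1)}=\frac14\ln\frac{V+2\mu c+c^2+2c}{V+2\mu c+c^2-2c}.
\label{eq:der}
\end{equation}
The middle expression increases strictly from $-\infty$ to $\infty$ across the interval, and it vanishes at $c=0$. Hence $\gamma(m,m',s)$ is attained at the unique point $c(s)$ where (\ref{eq:der}) equals $s$, and $c(s)$ has the sign of $s$. Moreover, $\gamma(m,m',0)=0$ and $\frac{\partial}{\partial s}\gamma(m,m',s)=c(s)$.

Setting (\ref{eq:der}) equal to $s$ gives $2c=(V+2\mu c+c^2)\tanh2s$. For $s>0$, put $T=\tanh2s$, $c_+=c(s)$, and $c_-=-c(-s)$. Both $c_+$ and $c_-$ are positive, and
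\begin{equation}
\frac V{c_+}+c_+=\frac2T-2\mu,\qquad\frac V{c_-}+c_-=\frac2T+2\mu.
\label{eq:roots}
\end{equation}
The function $c\mapsto V/c+c$ is convex for $c>0$. The average $\bar c=(c_++c_-)/2$ therefore satisfies $V/\bar c+\bar c\le2/T$. So $\bar c$ lies between the roots of $c^2-2c/T+V$, and in particular
\[
\frac{c(s)-c(-s)}2\ge\frac{1-\sqrt{1-VT^2}}T.
\]
Integrating over $s\in[0,\lambda]$ proves the inequality.

If $m=0$, then $\mu=0$, and by (\ref{eq:roots}) both $c_+$ and $c_-$ are roots. The larger root is at least $1/T>1$, while a covariance is at most one in absolute value. Hence both equal the smaller root, which gives the second claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:phi}]
The Taylor series of the binary entropy gives $\phi(1-x)=\ln2-\psi(x)$, where
\[
\psi(x)=\sum_{k\ge1}\frac{x^k}{2k(2k-1)}.
\]
Since $\psi$ is strictly increasing and convex, $\phi$ is strictly increasing and concave. Next, let $\chi(s)=\psi(1-e^{-s})=\ln2-\phi(e^{-s})$ for $s\ge0$. With $x=1-e^{-s}$,
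\[
\chi'(s)=(1-x)\psi'(x)=\frac12-\sum_{k\ge1}\frac{x^k}{4k^2-1},
\]
which decreases in $s$. Thus $\chi$ is concave with $\chi(0)=0$, and so $\chi(s+s')\le\chi(s)+\chi(s')$. This is the claim for $v=e^{-s}$ and $v'=e^{-s'}$. If $vv'=0$, the claim follows from $\phi(0)=0$ and $\phi\le\ln2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:couple}]
The $j$th factor of $\Pi$ involves only $\xv_{\le j}$ and $\yv_{\ge j}$. Sum over $x_n,x_{n-1},\dots,x_{i+1}$ in this order. When $x_j$ is reached, it occurs only in the $j$th factor. Summing turns that factor into $q_j(y_j|\yv_{>j})$, which does not involve $\xv$. The result is
\[
Q(\yv_{>i})\prod_{j\le i}\pi_j(x_j,y_j|\xv_{<j},\yv_{>j}).
\]
For $i=0$, this shows that $\Pi$ is a law with second marginal $Q$. By symmetry, its first marginal is $P$. For $i\ge1$, continue by summing over $y_1,\dots,y_{i-1}$ in this order. When $y_j$ is reached, it occurs only in the $j$th factor, which becomes $p_j(x_j|\xv_{<j})$. What remains is (\ref{eq:local}).
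\end{IEEEproof}

\section{Proof of Theorem \ref{th:tight}}
\label{app:2}
We use the standard fact that the number of length-$n$ sequences of type $\pi$ over a fixed alphabet is $e^{nH(\pi)+O(\ln n)}$, uniformly in $\pi$ \cite[Ch.~11]{CT06}. It gives the limit of $R_1+R_2$ at once.

The words of $\Ac$ and $\Bc$ have empirical means $m_n\to0$ and $m_n'\to1-2q$, respectively. The joint type of a pair in $\Ac\times\Bc$ is a law $\pi_c$ of the form (\ref{eq:pic}) with these means. It is determined by the number of positions in which both words are negative. So there are at most $n+1$ joint types, and their covariances run through the feasible interval in steps of $4/n$. A fraction $e^{-nI(\pi_c)+O(\ln n)}$ of all pairs has type $\pi_c$, and each of them has inner product $n(m_nm_n'+c)$. Hence
\[
\frac1n\ln M(\pm\lambda)=\max_c\big[\pm\lambda(m_nm_n'+c)-I(\pi_c)\big]+O\Big(\frac{\ln n}n\Big),
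\]
where the maximum is over the joint types. The endpoints of the feasible interval are continuous in the means, and mutual information is uniformly continuous in the law. The right side thus tends to $\gamma(0,1-2q,\pm\lambda)$. By Lemma \ref{lem:one}, this equals $g_\lambda(4q(1-q))$.

\section{Proof of Theorem \ref{th:sum}}
\label{app:3}
Take $\lambda_0=\frac14\ln7$, so that $\tanh2\lambda_0=3/4$. In (\ref{eq:g}), use
\[
1-\sqrt{1-z}\ge\frac z2+\frac{z^2}8+\frac{z^3}{16}
\]
and substitute $T=\tanh2s$, for which $ds=dT/(2(1-T^2))$. With $L=\frac12\ln\frac{16}7=0.413339\ldots$, we get
\begin{align}
g_{\lambda_0}(v)&\ge\frac L4\,v+\frac1{16}\Big(L-\frac9{32}\Big)v^2+\frac1{32}\Big(L-\frac9{32}-\frac{81}{1024}\Big)v^3\nonumber\\
&\ge G(v)\triangleq0.10333\,v+0.00825\,v^2+0.00165\,v^3.
\label{eq:G}
\end{align}

Suppose that a uniquely decodable pair has $R_1+R_2\ge1.4602$. Let $q=0.0972$. Then $h_2(q)<0.4601$, so Theorem \ref{th:iso} applies. Also, $4q(1-q)>0.351$ and $G(0.351)>0.03735$, while
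\[
K(\lambda_0)=\ln(2+\sqrt7)-\tfrac14\ln7<1.04948.
\]
Averaging (\ref{eq:kraft}) over the two signs gives
\[
(R_1+R_2)\ln2\le K(\lambda_0)-g_{\lambda_0}\big(4q(1-q)\big)<1.01213.
\]
Since $1.4602\ln2>1.012133$, this is a contradiction.

\section{Proof of Theorem \ref{th:corner}}
\label{app:4}
We construct a vector $\Uv$ that is uniform on the whole cube and correlated with a codeword $\Yv$ of $\Bc$. It is used twice: as an approximate codeword of $\Ac$, and as side information in (\ref{eq:genie}). Let $\lambda_0$ and $G$ be as in Appendix \ref{app:3}, and put
\[
\lambda_1=\tfrac54\lambda_0,\qquad\delta=\sqrt{\epsilon(\ln2)/2}.
\]

\begin{enumerate}
\item {\bf The auxiliary vector.} Draw $\Yv$ uniformly from $\Bc$, and generate $U_1,\dots,U_n$ in turn. Given $\Uv_{<i}$, let $m_i'=\E[Y_i|\Uv_{<i}]$ and $V_i=1-m_i'^2$, and let $\pi_i$ attain $\gamma(0,m_i',\lambda_0)$. Using fresh randomness, draw $U_i$ from the conditional law of the first coordinate of $\pi_i$ given that the second equals $Y_i$.

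Given $\Uv_{<i}$, the pair $(U_i,Y_i)$ has law $\pi_i$, whose first marginal is uniform. Hence $\Uv$ is uniform on $\{-1,1\}^n$. Furthermore, $U_i$ is conditionally independent of $\Yv$ given $(\Uv_{<i},Y_i)$. Define
\begin{align*}
J&\triangleq\frac1nI(\Uv;\Yv)=\frac1n\sum_iI(U_i;Y_i|\Uv_{<i}),\\
\rho&\triangleq\frac1n\E\ip{\Uv}{\Yv},\\
\Phi&\triangleq\frac1n\sum_iH(Y_i|\Uv_{<i})=\frac1n\sum_i\E\phi(V_i).
\end{align*}
Then $\frac1n\sum_iH(Y_i|\Uv_{\le i})=\Phi-J$. By Lemma \ref{lem:one} and (\ref{eq:G}),
\begin{equation}
\lambda_0\rho-J=\frac1n\sum_i\E g_{\lambda_0}(V_i)\ge\frac1n\sum_i\E G(V_i).
\label{eq:gain}
\end{equation}

\item {\bf $\Uv$ as a codeword.} Marton's inequality \cite{Marton} states that a law $P$ and a product law $P'$ on $\{-1,1\}^n$ have a coupling with expected Hamming distance at most $\sqrt{nD(P\|P')/2}$. The uniform law on $\Ac$ has divergence $n\epsilon\ln2$ from the uniform law on the cube. We can therefore generate $\Xv$ from $\Uv$ and fresh randomness so that $\Xv$ is uniform on $\Ac$ and
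\begin{equation}
\E d_H(\Xv,\Uv)\le n\delta.
\label{eq:marton}
\end{equation}
Then $I(\Xv;\Yv)\le nJ$ by data processing, and $\E\ip{\Xv}{\Yv}\ge n(\rho-2\delta)$. Applying (\ref{eq:var}) and (\ref{eq:kraft}) at $\lambda_1$ gives
\begin{equation}
R_2\ln2\le K(\lambda_1)-\ln2+J-\lambda_1\rho+\epsilon\ln2+2\lambda_1\delta.
\label{eq:first}
\end{equation}

\item {\bf $\Uv$ as side information.} We first note a scalar inequality. Let $X'$ and $Y'$ be independent signs that equal $1$ with probabilities $p$ and $r$. The function
\[
\Psi(u,w)=(u+w)\ln(u+w)-u\ln u-w\ln w
\]
is nondecreasing in each argument and homogeneous of degree one. Grouping the outcomes $\pm2$ of the sum, we obtain
\begin{equation}
H(X'+Y')\le\ln2+\Psi\big(pr,(1-p)(1-r)\big)\le\ln2+\max\{p,1-p\}\,h(r).
\label{eq:scalar}
\end{equation}

Now let $\Xv'$ be uniform on $\Ac$ and independent of $(\Uv,\Yv)$, and let $p_i$ be the probability that $X_i'=1$. By (\ref{eq:marton}), $\sum_i|p_i-\frac12|\le n\delta$. Apply (\ref{eq:genie}) to $(\Xv',\Yv)$ with $W=\Uv$, drop the conditioning on $\Uv_{>i}$ in the $i$th term, and use (\ref{eq:scalar}). This yields
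\[
(R_1+R_2)\ln2-J\le\frac1n\sum_iH(X_i'+Y_i|\Uv_{\le i})\le\ln2+\frac{\Phi-J}2+\delta\ln2,
\]
that is,
\begin{equation}
2R_2\ln2\le\Phi+J+2(\epsilon+\delta)\ln2.
\label{eq:second}
\end{equation}

\item {\bf Combining the bounds.} Add four times (\ref{eq:first}) to (\ref{eq:second}). Since $4\lambda_1=5\lambda_0$, the terms in $J$ and $\rho$ sum to $-5(\lambda_0\rho-J)$. By (\ref{eq:gain}),
\begin{equation}
6R_2\ln2\le\max_{0\le v\le1}F(v)+4\big(K(\lambda_1)-\ln2\big)+6\epsilon\ln2+(2\ln2+8\lambda_1)\delta,
\label{eq:comb}
\end{equation}
where $F=\phi-5G$. This function is concave. At $v=0.64$, we have $\phi(v)=h(0.2)$ and $\phi'(v)=\frac56\ln2$, which gives
\[
F(0.64)<0.1507,\qquad-0.002<F'(0.64)<0.
\]
The tangent at this point shows that $F\le0.1507+0.002\times0.64<0.152$ on $[0,1]$. Next,
\[
K(\lambda_1)-\ln2=\ln\big(2+7^{5/8}\big)-\tfrac5{16}\ln7-\ln2<0.38039.
\]
Finally, $2\ln2+8\lambda_1<6.252$ and $\delta\le0.589\sqrt\epsilon$. Dividing (\ref{eq:comb}) by $6\ln2$, we arrive at
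\[
R_2\le0.4025+\epsilon+0.89\sqrt\epsilon.
\]
\end{enumerate}

If $\epsilon\le0.01$, then $\epsilon\le0.1\sqrt\epsilon$ and the theorem follows. If $0.01<\epsilon\le0.81$, then $\sqrt\epsilon-\epsilon\ge0.09$, and Theorem \ref{th:sum} gives $R_2<0.4602+\epsilon<0.4025+\sqrt\epsilon$. If $\epsilon>0.81$, the claim holds because $R_2\le1$.

\begin{thebibliography}{20}

\bibitem{Lin69}
B.~Lindstr\"om, ``Determination of two vectors from the sum,'' \emph{J. Combin. Theory}, vol.~6, 1969.

\bibitem{OS16}
O.~Ordentlich and O.~Shayevitz, ``An upper bound on the sizes of multiset-union-free families,'' \emph{SIAM J. Discrete Math.}, vol.~30, no.~2, pp. 1032--1045, 2016.

\bibitem{AKKN15}
P.~Austrin, P.~Kaski, M.~Koivisto, and J.~Nederlof, ``Subset sum in the absence of concentration,'' \emph{Proc. STACS}, 2015.

\bibitem{MO05}
M.~Mattas and P.~R.~J. \"Osterg{\aa}rd, ``A new bound for the zero-error capacity region of the two-user binary adder channel,'' \emph{IEEE Trans. Inform. Theory}, vol.~51, 2005.

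\bibitem{BNOWW}
J.~Balogh, T.~Nguyen, P.~R.~J. \"Osterg{\aa}rd, E.~P. White, and M.~Wigal, ``Improving uniquely decodable codes in binary adder channels,'' arXiv:2312.11723, 2023.

\bibitem{Yu26a}
L.~Yu, ``A continuous projection converse and a weighted construction for uniquely decodable code pairs,'' arXiv:2609.33625, 2026.

\bibitem{vT78}
H.~C.~A. van Tilborg, ``An upper bound for codes in a two-access binary erasure channel,'' \emph{IEEE Trans. Inform. Theory}, vol.~24, 1978.

\bibitem{UL98}
R.~Urbanke and Q.~Li, ``The zero-error capacity region of the 2-user synchronous BAC is strictly smaller than its Shannon capacity region,'' \emph{Proc. IEEE Information Theory Workshop}, 1998.

\bibitem{AKKN18}
P.~Austrin, P.~Kaski, M.~Koivisto, and J.~Nederlof, ``Sharper upper bounds for unbalanced uniquely decodable code pairs,'' \emph{IEEE Trans. Inform. Theory}, vol.~64, no.~2, pp. 1368--1373, 2018.

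\bibitem{Zhang26}
R.~Zhang, ``Improved upper bound for Lindstr\"om's unique-sum problem,'' arXiv:2608.05762, 2026.

\bibitem{JKR10}
Y.~Jin, Y.-H. Kim, and B.~D. Rao, ``Support recovery of sparse signals,'' arXiv preprint, March 2010.

\bibitem{Yu26b}
L.~Yu, ``Exact common information and exact channel synthesis for correlated discrete sources,'' arXiv:2609.24120, 2026.

\bibitem{CR12}
A.~Chakrabarti and O.~Regev, ``An optimal lower bound on the communication complexity of gap-Hamming-distance,'' \emph{SIAM J. Comput.}, vol.~41, 2012.

\bibitem{RY22}
A.~Rao and A.~Yehudayoff, ``Anticoncentration and the exact gap-Hamming problem,'' \emph{SIAM J. Discrete Math.}, vol.~36, 2022.

\bibitem{SF11}
O.~Shayevitz and M.~Feder, ``Optimal feedback communication via posterior matching,'' \emph{IEEE Trans. Inform. Theory}, vol.~57, 2011.

\bibitem{Wiman}
M.~Wiman, ``Improved constructions of unbalanced uniquely decodable code pairs,'' 2017.

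\bibitem{AEP84}
R.~Ahlswede, A.~El~Gamal, and K.~F. Pang, ``A two-family extremal problem in Hamming space,'' \emph{Discrete Math.}, vol.~49, 1984.

\bibitem{Sgall}
J.~Sgall, ``Bounds on pairs of families with restricted intersections,'' \emph{Combinatorica}, vol.~19, 1999.

\bibitem{CT06}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.

\bibitem{Marton}
K.~Marton, ``Bounding $\bar d$-distance by informational divergence: A method to prove measure concentration,'' \emph{Ann. Probab.}, vol.~24, 1996.

\end{thebibliography}
\end{document}
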